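\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{The Counting Problem and the Random Problem for $B_h$-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is a $B_h$-set if its $h$-fold sums are distinct. For general $h$, work of Dellamonica, Kohayakawa, Lee, R\"odl and Samotij determines the number of $B_h$-sets of size $t$ in $[n]$ up to a factor $n^{o(t)}$, and the size of the largest $B_h$-set in a random subset of $[n]$ up to a factor $n^{o(1)}$. We show that the number of $B_h$-sets of size $t$ is at most $(Cn/t^h)^t$ once $t\ge n^{1/(2h-1)}(\log n)^{2h/(2h-1)}$. This is best possible apart from $C$ and the power of the logarithm. We also find the order of magnitude in the random problem, including its logarithmic factor, at all densities away from one critical exponent. The main tool is an additive form of the balanced supersaturation for vertices that McKinley and Spiro introduced for theta graphs.
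\end{abstract}

\section{Introduction}

Given an integer $h\ge 2$, a set $X$ of integers is a \emph{$B_h$-set} if no two distinct multisets of $h$ elements of $X$ have the same sum. The $B_2$-sets are known as Sidon sets. Counting sums shows that a $B_h$-set in $[n]=\{1,\ldots,n\}$ has $O(n^{1/h})$ elements, and Bose and Chowla~\cite{BC} constructed $B_h$-sets of this order.

Cameron and Erd\H{o}s~\cite{CE} asked how many Sidon sets $[n]$ contains. The answer is $2^{\Theta(\sqrt n)}$, as shown by Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS} and by Saxton and Thomason~\cite{ST}. Dellamonica, Kohayakawa, Lee, R\"odl and Samotij~\cite{DKLRS1} extended this to $2^{\Theta(n^{1/h})}$ for $B_h$-sets.

This paper concerns two finer quantities. The first is the number $Z_h(n,t)$ of $B_h$-sets of size $t$ in $[n]$. The second is the size $F_h([n]_p)$ of a largest $B_h$-set in the random set $[n]_p$, which contains each element of $[n]$ independently with probability $p$. Throughout we write
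\[t_0=n^{\frac{1}{2h-1}},\qquad t_1=(n\log n)^{\frac{1}{2h-1}}.\]

There are two natural sources of $B_h$-sets of size $t$. When $t$ is much smaller than $t_0$, a random set becomes a $B_h$-set after a few deletions. For larger $t$, one can replace each element of a Bose--Chowla set by an interval and pick one point from each interval. This gives
\begin{equation}\label{eq:lower}
Z_h(n,t)\ge (cn/t^h)^t\qquad\text{for }1\le t\le cn^{1/h},
\end{equation}
where $c=c(h)>0$; see Lemma~\ref{lem:blocks}. The best general upper bound says that, above $t_0$, this construction has the right exponent.

\begin{thm}[\cite{DKLRS3}]\label{thm:old}
For all $h\ge2$ and $\ep>0$, if $n$ is sufficiently large and $t\ge n^{\frac1{2h-1}+\ep}$, then $Z_h(n,t)\le (n/t^{h-\ep})^t$.
\end{thm}

Theorem~\ref{thm:old} determines $F_h([n]_p)$ up to a factor $n^{o(1)}$. It leaves open the order of magnitude of $F_h([n]_p)$, as well as the following counting problem.

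\begin{quest}\label{quest:main}
For each $h$, is there a constant $C$ such that $Z_h(n,t)\le (Cn/t^h)^t$ whenever $t\ge t_0(\log n)^C$?
\end{quest}

For Sidon sets the answer is positive~\cite{KLRS}, and the case $h=3$ was studied separately in~\cite{DKLRS2}. For general $h$, the bound $(Cn/t^h)^t$ was proved in~\cite{DKLRS1} when $t$ exceeds $n^{1/(h+1)}$ by a polylogarithmic factor. For $h\ge4$ we know of no such bound that reaches down to $t_0$. We answer Question~\ref{quest:main} for every $h$.

\begin{thm}\label{thm:count}
For all $h\ge2$ there is a constant $C$ such that for all $n\ge2$ and $t\ge1$,
\[Z_h(n,t)\le n^{Ct_1}\left(\frac{Cn}{t^h}\right)^t.\]
In particular, $Z_h(n,t)=\big(\Theta(n/t^h)\big)^t$ for $t_1\log n\le t\le cn^{1/h}$.
\end{thm}

One might expect the last conclusion to hold from $t=Ct_1$ onwards. Our next result shows that it fails whenever $t_0\le t=o\big((n\log^2n)^{1/(2h-1)}\big)$.

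\begin{prop}\label{prop:mixed}
For all $h\ge 2$ there is $c>0$ such that if $t_0\le t\le cn^{1/h}$, then
\[Z_h(n,t)\ge \left(\frac{cn}{t^h}\right)^t t^{\left\lfloor c\sqrt{n/t^{2h-3}}\right\rfloor}.\]
\end{prop}

For the random problem we obtain the following, where \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$.

\begin{thm}\label{thm:random}
Fix $h\ge2$ and $0<\ep<1/3$, and suppose that $m=np\to\infty$. Then w.h.p.
\[F_h([n]_p)=\begin{cases}
\Theta\big(m^{1/h}\big)& m\ge (t_1\log n)^h,\\[2pt]
\Theta\Big(\big(n\log (m/t_0)\big)^{\frac1{2h-1}}\Big)& n^{\frac{h}{2h-1}-\ep}\ge m\ge 2t_0,\\[2pt]
\Theta(m)& 2t_0\ge m.
\end{cases}\]
\end{thm}

In particular, if $p=n^{-a}$ with $0\le a<1$ fixed, then the order of $F_h([n]_p)$ is determined unless $a=\frac{h-1}{2h-1}$. Between the first two ranges we do not determine the order. There, monotonicity in $p$ places $F_h([n]_p)$ between $\Omega(t_1)$ and $O(t_1\log n)$. The case $h=2$ of Theorems~\ref{thm:count} and~\ref{thm:random} is due to~\cite{KLRS}, where the same window is left open.

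The method also applies to \emph{$B_h[g]$-sets}, in which every integer is the sum of at most $g$ multisets of size $h$. These are the additive counterpart of graphs with no theta graph.

\begin{thm}\label{thm:g}
For all $h\ge2$ and $g\ge1$ there is a constant $C$ such that the following holds with $t_*=n^{\frac{g}{h(g+1)-1}}(\log n)^2$. If $t\ge t_*$, then $[n]$ contains at most $(Cn/t^h)^t$ $B_h[g]$-sets of size $t$. If $np\ge t_*^h$, then w.h.p.\ the largest $B_h[g]$-set in $[n]_p$ has size $\Theta((np)^{1/h})$.
\end{thm}

\subsection{Proof Outline}

All of our upper bounds come from one kind of step. We know that a $B_h$-set $X$ lies in a set $A$, and we reveal a few elements of $X$ in order to confine the rest of $X$ to a much smaller set.

\subsubsection{Previous Ideas}

The approach of \cite{DKLRS1,DKLRS2,DKLRS3,KLRS} is to reveal a \emph{seed} $S\sub X$ of size $s$, and to join $a,b\in A$ whenever $a-b$ is a difference of two $(h-1)$-fold sums of $S$. The rest of $X$ is independent in this graph, so the algorithm of Kleitman and Winston~\cite{KW} shrinks $A$ provided that all large subsets of $A$ are dense. Counted with multiplicity, the edges have density $\Omega(s^{2h-2}/n)$ by Cauchy--Schwarz. The multiplicities are bounded when $h=2$, but for larger $h$ they can be polynomially large, and controlling them is the main difficulty.

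For graphs, Morris and Saxton~\cite{MS} dealt with a similar difficulty through balanced supersaturation, which keeps only a well-distributed family of the forbidden configurations. McKinley and Spiro~\cite{McS} extended this to theta graphs. Their key idea is to impose codegree bounds on vertices instead of edges, with bounds that depend on the role of each vertex. They choose the two poles of a theta graph first, then choose the paths between them symmetrically, and pass to edges only at the end.

\subsubsection{New Ideas}

An $h$-set with sum $y$ is the set of labels of a path from $0$ to $y$ in the Cayley graph of $A$. Several $h$-sets with the same sum thus play the part of a theta graph with poles $0$ and $y$. We carry the idea of~\cite{McS} over to this setting in three steps.

\textbf{Codegrees at the Pole}. We fix the pole $y$ and require the paths ending at $y$ to be well spread relative to the popularity of $y$. Codegree bounds for sets of labels are deduced afterwards, and they depend on how the labels are divided among the paths. Since any two admissible paths to $y$ may be combined, Cauchy--Schwarz remains available inside our family.

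\textbf{Homogeneous Sets}. As in \cite{McS,MS}, what matters is the first length at which the paths stop expanding, and this length varies from one part of $A$ to another. McKinley and Spiro keep separate collections for the different lengths. We use Ramsey's theorem to find $h$-sets whose subsets all agree on the length. This gives many admissible paths in \emph{every} subset of $A$ that contains few members of a small exceptional family, however sparse that subset is.

\textbf{A Reusable Seed}. We add an element to the seed only if it lies in few admissible paths with the current seed. By the previous point this process soon stops. The resulting graph is dense on all sets of size $|A|/K$, where $K$ may be a power of $n$. One seed therefore shrinks $A$ by a polynomial factor, which is what gives the correct logarithm in Theorem~\ref{thm:random}.

\subsection{Organization and Notation}

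Section~\ref{sec:aux} collects some general lemmas, and Section~\ref{sec:prelim} gives our main definitions. We prove balanced supersaturation for sums in Section~\ref{sec:sums}, and in Section~\ref{sec:pairs} we convert it into a statement about pairs of elements. Section~\ref{sec:finish} completes the proofs for $B_h$-sets, and Section~\ref{sec:conclusion} lists open problems. Theorem~\ref{thm:g} is proved in Appendix~\ref{app:g}.

Logarithms are natural, and $\Sigma P$ is the sum of the elements of $P$. Implicit constants depend only on $h$, except that they may also depend on $\ep$ in Theorem~\ref{thm:random} and on $g$ in Theorem~\ref{thm:g}. Note that a $B_h$-set is also a $B_i$-set for each $i\le h$.

\section{Auxiliary Results}\label{sec:aux}

\subsection{Containers}

We begin with the lemma of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{lem:KW}
Let $G$ be a graph on $V\sub[n]$, let $\beta,M>0$, and let $s$ be a positive integer with $e^{-\beta s}|V|\le M$. Suppose that every $U\sub V$ with $|U|>M$ contains at least $\beta|U|^2$ ordered pairs of adjacent vertices. Then there is a function $\phi$ such that every independent set $I$ has a subset $T$ with $|T|\le s$, $I\sm T\sub \phi(T)\sub V$ and $|\phi(T)|\le M$.
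\end{lem}
\begin{proof}
Start with $U=V$ and $T=\emptyset$. While $|U|>M$, let $v$ be the least vertex of maximum degree in $G[U]$ and remove it from $U$. If $v\in I$, also add $v$ to $T$ and remove its neighbors from $U$. Each addition to $T$ multiplies $|U|$ by at most $1-\beta$, so $|T|\le s$. Running the procedure with $T$ in place of $I$ produces the same final set $U$, which we call $\phi(T)$.
\end{proof}

Let $\cX$ be a family of subsets of $[n]$ that is closed under taking subsets. Outside the appendix, $\cX$ is the family of $B_h$-sets.

\begin{defn}
A set $A\sub[n]$ is \emph{$(s,M)$-reducible} if one can assign to each pair $S,T\sub A$ a set $\Gamma(S,T)\sub A$ of size at most $M$ so that the following holds. Every $X\in\cX$ with $X\sub A$ has disjoint subsets $S,T$, each of size at most $s$, with $X\sm(S\cup T)\sub\Gamma(S,T)$.
\end{defn}

For $\lambda>0$ let $z_\lambda(A)=\sum\lambda^{|X|}$, summed over all $X\in\cX$ with $X\sub A$. Clearly
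\begin{equation}\label{eq:trivial}
\log z_\lambda(A)\le \lambda|A|.
\end{equation}

\begin{lem}\label{lem:step}
If $A$ is $(s,M)$-reducible and $s\ge1$, then some $A'\sub A$ with $|A'|\le M$ satisfies
\[\log z_\lambda(A)\le \log z_\lambda(A')+2s\log\big(e+e\lambda|A|/s\big).\]
\end{lem}
\begin{proof}
Let $A'$ be a set $\Gamma(S,T)$ maximizing $z_\lambda$. Then $z_\lambda(A)\le \big(\sum_{j\le s}\binom{|A|}{j}\lambda^j\big)^2z_\lambda(A')$. With $\zeta=s/(s+\lambda|A|)$, the sum over $j$ is at most $\zeta^{-s}(1+\zeta\lambda)^{|A|}\le (e/\zeta)^s$.
\end{proof}

\subsection{Upper Tails}

We will need a seed that contains not many more unwanted configurations than a random set would. For this we use a potential in the style of Erd\H{o}s and Selfridge~\cite{ES}.

Let $w$ be a non-negative function on the subsets of a finite set $A$, supported on sets of size at most $k$. Let $q>0$ and let $s$ be a positive integer. For $S\sub A$ define
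\[w[S]=\sum_{J\sub S}w(J),\qquad \widehat w=\sum_{J\sub A}w(J)q^{|J|},\qquad \Phi(S)=\sum_{J\sub A}w(J)q^{|J\sm S|}.\]
We call $x\in A\sm S$ \emph{$S$-bad} if $\Phi(S\cup\{x\})>(1+1/s)\Phi(S)$.

\begin{lem}\label{lem:tail}
For every $S\sub A$ there are at most $ks/q$ $S$-bad elements. If $S$ is built from $\emptyset$ by adding at most $s$ elements, none of which is bad when it is added, then $w[S]\le e\widehat w$.
\end{lem}
\begin{proof}
We may assume that $w$ is not identically zero, so $\Phi>0$. If $x$ is $S$-bad, then
\[\Phi(S)/s<\Phi(S\cup\{x\})-\Phi(S)\le q^{-1}\sum_{J\ni x}w(J)q^{|J\sm S|}.\]
The right-hand side sums to at most $k\Phi(S)/q$ over all $x$, which gives the first assertion. For the second, $w[S]\le\Phi(S)\le(1+1/s)^s\Phi(\emptyset)\le e\widehat w$.
\end{proof}

\subsection{Blocks}

The following standard construction (see \cite{DKLRS1,KLRS}) implies \eqref{eq:lower}.

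\begin{lem}\label{lem:blocks}
For each integer $1\le r\le n^{1/h}/(2h)$, there are $r$ disjoint \emph{blocks} in $[n]$, each of size at least $n/(2h(2r)^h)$, such that choosing at most one element from each block always gives a $B_h$-set.
\end{lem}
\begin{proof}
For every prime $q$ there is a $B_h$-set of size $q$ in $[q^h]$ by~\cite{BC}. Hence there is a $B_h$-set $B\sub[(2r)^h]$ of size $r$. Let $\ell=\lfloor n/(h(2r)^h)\rfloor\ge1$, and take the blocks $(b-1)h\ell+[\ell]$ for $b\in B$. A sum of $h$ chosen elements determines the sum of the corresponding elements of $B$, and therefore determines the summands.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Fix a non-empty set $A\sub[n]$ and a real number $Q\ge1$, and put
\[N=|A|,\qquad f=(Qn/N)^{\frac1{h-1}},\qquad \Lambda=Q^2(n/N)^{\frac1{h-1}}.\]
Thus $\Lambda\ge Qf\ge f\ge1$. Let $\pi_i(y)$ be the probability that $i$ independent uniform elements of $A$ have sum $y$. We write $\pi=\pi_h$, which is a probability distribution on $[hn]$.

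\begin{defn}
A set $P\sub A$ of size $1\le i\le h$ is \emph{heavy} if $\pi_i(\Sigma P)>1/(Nf^{i-1})$, and \emph{light} otherwise.
\end{defn}

Every singleton is light, and an $h$-set $P$ is heavy exactly when $\pi(\Sigma P)>1/(Qn)$. A similar division of paths into light and heavy ones is used by Conlon, Janzer and Lee~\cite{CJL}. The admissible paths of the outline are the following.

\begin{defn}
An $h$-set $P\sub A$ is \emph{balanced} if it is heavy and $\pi_{|J|}(\Sigma J)\le\Lambda^{h-|J|}\pi(\Sigma P)$ for every non-empty $J\sub P$. We write $\cB$ for the family of balanced sets. For an integer $y$ and a set $I\sub A$, we let $\deg(y,I)$ be the number of $P\in\cB$ with $\Sigma P=y$ and $I\sub P$.
\end{defn}

For $a\in P\sub A$ let
\[\rho(a,P)=\frac{\pi_{|P|-1}(\Sigma P-a)}{\pi_{|P|}(\Sigma P)}.\]
Given that $|P|$ independent uniform elements of $A$ have sum $\Sigma P$, the first of them equals $a$ with probability $\rho(a,P)/N$. Further summands should make $a$ harder to recover from the sum, and we set aside the sets for which this fails badly.

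\begin{defn}
An $h$-set $P\sub A$ is \emph{exceptional} if it is light, or if $\rho(a,M)>Q\rho(a,L)$ for some $a\in L\sub M\sub P$. We write $\cE$ for the family of exceptional sets.
\end{defn}

Finally, repeated use of Ramsey's theorem gives an integer $R=R(h)\ge h$ with the following property. Whenever the non-empty subsets of size at most $h$ of an $R$-set are $2$-colored, there is an $h$-subset within which the color of a set depends only on its size. We fix this $R$ and put $\gamma=1/(2R^h)$.

\section{Balanced Supersaturation for Sums}\label{sec:sums}

Our balanced supersaturation result bounds codegrees in terms of the pole $y$.

\begin{thm}\label{thm:balanced}
There is a constant $C_1=C_1(h)\ge1$ such that the following hold for all $A$ and $Q$.
\begin{itemize}
\item[(a)] We have $|\cE|\le C_1N^h/Q$.
\item[(b)] Every $S\sub A$ with $|S|\ge R$ contains at least $2\gamma|S|^h$ members of $\cB\cup\cE$.
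\item[(c)] For every $y$ and every $I\sub A$ with $0\le |I|\le h-1$, we have $\deg(y,I)\le N^{h-|I|}\Lambda^{|I|}\pi(y)$.
\end{itemize}
\end{thm}

We deduce this from two lemmas, which we prove afterwards.

\begin{lem}\label{lem:monotone}
Let $a_1,\ldots,a_j$ be independent uniform elements of $A$. For $1\le i\le j$ put $y_i=a_1+\cdots+a_i$ and $\rho_i=\pi_{i-1}(y_i-a_1)/\pi_i(y_i)$. Then $\Pr[\rho_j>Q\rho_i]\le 1/Q$.
\end{lem}

\begin{lem}\label{lem:ramsey}
Every $R$-subset of $A$ contains a member of $\cB\cup\cE$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Choose $h$ independent uniform elements of $A$. Their sum $y$ satisfies $\pi(y)\le1/(Qn)$ with probability at most $h/Q$. There are at most $h3^h$ choices of positions for $a,L,M$ in the definition of an exceptional set, and by Lemma~\ref{lem:monotone} each gives an event of probability at most $1/Q$. This proves (a) with $C_1=h+h3^h$.

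Averaging Lemma~\ref{lem:ramsey} over the $R$-subsets of $S$ shows that $S$ contains at least $\binom{|S|}{h}/\binom Rh\ge(|S|/R)^h$ members of $\cB\cup\cE$, which is (b).

For (c), let $i=|I|$. Counting ordered completions of $I$ gives $\deg(y,I)\le N^{h-i}\pi_{h-i}(y-\Sigma I)$. If some balanced $P\supseteq I$ has sum $y$, then taking $J=P\sm I$ gives $\pi_{h-i}(y-\Sigma I)\le\Lambda^i\pi(y)$. Otherwise $\deg(y,I)=0$.
\end{proof}

\subsection{Adding Summands}

Lemma~\ref{lem:monotone} is a pointwise form of the fact that the entropy increments of a random walk decrease; see Kaimanovich and Vershik~\cite{KV}.

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Condition on $y_i$ and $y_j$. Since $y_j-y_i$ is independent of $a_1,\ldots,a_i$, the conditional probability that $a_1=a$ is $\pi_{i-1}(y_i-a)/(N\pi_i(y_i))$. Hence
\[\E[\rho_j/\rho_i\mid y_i,y_j]\le\sum_{a\in A}\frac{\pi_{j-1}(y_j-a)}{N\pi_j(y_j)}=1,\]
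and Markov's inequality finishes the proof.
\end{proof}

\subsection{Homogeneous Sets}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
By the choice of $R$, the given set has an $h$-subset $P$ within which heaviness depends only on size. Suppose that $P$ is not exceptional. We show that it is balanced.

The set $P$ is heavy. Let $\ell$ be the least integer such that the $\ell$-subsets of $P$ are heavy, so that $2\le\ell\le h$. All smaller non-empty subsets of $P$ are light, and therefore
\begin{equation}\label{eq:below}
\pi_{|J|}(\Sigma J)\le f^{\ell-|J|}\pi_\ell(\Sigma L)\qquad\text{whenever }\emptyset\ne J\sub L\sub P\text{ and }|L|=\ell.
\end{equation}
In particular, $\rho(a,L)\le f$ for every $\ell$-set $L\sub P$ and every $a\in L$. Since $P$ is not exceptional, it follows that $\rho(a,M)\le Qf\le\Lambda$ whenever $a\in M\sub P$ and $|M|\ge\ell$. Removing elements from $P$ one at a time, we find
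\begin{equation}\label{eq:above}
\pi_{|J|}(\Sigma J)\le\Lambda^{h-|J|}\pi(\Sigma P)
\end{equation}
for every $J\sub P$ with $|J|\ge\ell$. If $1\le|J|<\ell$, choose an $\ell$-set $L$ with $J\sub L\sub P$. Then \eqref{eq:below}, together with \eqref{eq:above} for $L$, gives \eqref{eq:above} for $J$.
\end{proof}

\section{Balanced Supersaturation for Pairs}\label{sec:pairs}

The goal of this section is the following reduction step.

\begin{prop}\label{prop:reduce}
There is a constant $C_2=C_2(h)\ge1$ such that the following holds. Let $A\sub[n]$ have size $N\ge1$, let $K\ge2$, and let $s$ be an integer with
\begin{equation}\label{eq:hyp}
s\ge K^{C_2}(n/N)^{\frac1{h-1}}\qquad\text{and}\qquad s^{2h-1}\ge C_2\,n\log K.
\end{equation}
Then $A$ is $(s,N/K)$-reducible.
\end{prop}

We apply Theorem~\ref{thm:balanced} with $Q=9C_1(8hK)^h/\gamma$. Let $D=D(h)$ be a large constant. Since $K\ge2$ we have $Q\le K^{O(1)}$, so by taking $C_2$ large in terms of $D$ we may assume
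\begin{equation}\label{eq:slack}
s\ge K^D\Lambda.
\end{equation}
In particular $s\ge\Lambda$, $s\ge R$ and $Ns^{h-1}\ge K^Dn$. The implicit constants in this section do not depend on $D$ or $C_2$.

\subsection{Collisions}

A \emph{collision} is an ordered pair $c=(P,P')$ of distinct balanced sets with the same sum $y$. It is \emph{proper} if $P\cap P'=\emptyset$, and we write $V(c)=P\cup P'$. Its \emph{weight} is $\mu(c)=1/\bar\pi(y)$, where $\bar\pi(y)=\pi(y)+1/(hn)$. Note that
\begin{equation}\label{eq:bar}
\mu(c)\le hn\qquad\text{and}\qquad\sum_{y\in[hn]}\bar\pi(y)=2.
\end{equation}
We first translate the bounds at the pole into bounds for sets of elements.

\begin{cor}\label{cor:collisions}
The following bounds hold.
\begin{itemize}
\item[(a)] For $0\le i\le h-1$, the collisions with $|P\cap P'|=i$ have total weight $O(N^{2h-i}\Lambda^i)$.
\item[(b)] If $\sigma\sub A$ has size $1\le j\le 2h-1$, then the proper collisions $c$ with $\sigma\sub V(c)$ have total weight $O(N^{2h-j}\Lambda^{j-1})$.
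\end{itemize}
\end{cor}
\begin{proof}
For (a), there are $O(N^h)$ choices for $P$ and $I=P\cap P'$. These determine $y$, and by Theorem~\ref{thm:balanced}(c) the choices for $P'$ have total weight at most $N^{h-i}\Lambda^i$.

For (b), fix the partition of $\sigma$ into $I=\sigma\cap P$ and $I'=\sigma\cap P'$. By symmetry we may assume $|I'|\le|I|$, so that $|I'|\le\min\{h-1,j-1\}$. There are at most $N^{h-|I|}$ choices for $P$. The choices for $P'$ then have total weight at most $N^{h-|I'|}\Lambda^{|I'|}$.
\end{proof}

We now define three functions on sets $J\sub A$, which record the configurations that the seed should mostly avoid.
\begin{itemize}
\item Let $w_1(J)=1$ if $J\in\cE$, and $w_1(J)=0$ otherwise.
\item Let $w_2(J)$ be the sum of $\mu(c)$ over all $(c,a,b)$ such that $c$ is an improper collision, $a,b\in V(c)$ are distinct, and $J=V(c)\sm\{a,b\}$.
\item Let $w_3(J)$ be the sum of $\mu(c)\mu(c')$ over all $(c,c',a,b)$ such that $c,c'$ are proper collisions with $V(c)\ne V(c')$, the elements $a,b\in V(c)\cap V(c')$ are distinct, and $J=(V(c)\cup V(c'))\sm\{a,b\}$.
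\end{itemize}
We use the notation of Lemma~\ref{lem:tail} with $k=4h$ and $q=8hKs/N$. Theorem~\ref{thm:balanced}(a) gives $\widehat w_1\le\gamma s^h/9$. Corollary~\ref{cor:collisions} and $\Lambda\le s$ give
\begin{align*}
\widehat w_2&=O\Big(\sum_{i=1}^{h-1}N^{2h-i}\Lambda^i\,q^{2h-i-2}\Big)=O\big(K^{2h}N^2s^{2h-3}\Lambda\big),\\
\widehat w_3&=O\Big(\sum_{j=2}^{2h-1}N^{2h}\cdot N^{2h-j}\Lambda^{j-1}\,q^{4h-j-2}\Big)=O\big(K^{4h}N^2s^{4h-4}\Lambda\big).
\end{align*}
In the second line we chose $c$, then the $j$-set $V(c)\cap V(c')$, and then $c'$.

Define bad elements with respect to $w=\sum_i w_i/\widehat w_i$, omitting any $w_i$ that is identically zero. Then $\widehat w\le3$. By Lemma~\ref{lem:tail}, there are at most $N/(2K)$ $S$-bad elements for every $S$. Moreover, any $S$ built as in that lemma has $w_i[S]\le9\widehat w_i$ for each $i$, that is,
\begin{equation}\label{eq:seed}
w_1[S]\le\gamma s^h,\qquad w_2[S]=O\big(K^{2h}N^2s^{2h-3}\Lambda\big),\qquad w_3[S]=O\big(K^{4h}N^2s^{4h-4}\Lambda\big).
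\end{equation}

\subsection{The Algorithm}

Call $x\in A\sm S$ \emph{$S$-rich} if at least $\gamma s^{h-1}$ sets $P\in\cB$ satisfy $x\in P\sub S\cup\{x\}$. Given a $B_h$-set $X\sub A$, we start with $S=\emptyset$. As long as $|S|<s$ and some element of $X\sm S$ is neither $S$-bad nor $S$-rich, we add the least such element to $S$. From now on $S$ denotes the final set, which satisfies \eqref{eq:seed}.

\begin{claim}\label{cl:stop}
We have $|S|<s$. Hence every element of $X\sm S$ is $S$-bad or $S$-rich.
\end{claim}
\begin{proof}
Suppose $|S|=s$. Each step created fewer than $\gamma s^{h-1}$ balanced sets in the seed, so $S$ contains fewer than $\gamma s^h$ members of $\cB$. By \eqref{eq:seed} it contains at most $\gamma s^h$ members of $\cE$. This contradicts Theorem~\ref{thm:balanced}(b).
\end{proof}

Let $V_S$ be the set of $S$-rich elements. Let $G_S$ be the graph on $V_S$ in which distinct $a,b$ are adjacent if $a+\Sigma I=b+\Sigma I'$ for some $(h-1)$-sets $I,I'\sub S$. Since $a\notin I'\cup\{b\}$ and $X$ is a $B_h$-set, $X\cap V_S$ is independent in $G_S$.

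\begin{claim}\label{cl:dense}
Every $U\sub V_S$ of size $u>N/(2K)$ contains at least $u^2\log(2K)/s$ ordered pairs that are adjacent in $G_S$.
\end{claim}
\begin{proof}
Let $\cP$ be the family of balanced sets with one element in $U$ and $h-1$ elements in $S$. As the elements of $U$ are rich and $D$ is large,
\[|\cP|\ge\gamma us^{h-1}\ge\gamma K^{D-1}n/2\ge4hn.\]
Let $d(y)$ be the number of members of $\cP$ with sum $y$. By Cauchy--Schwarz and \eqref{eq:bar}, the collisions in $\cP\times\cP$ have total weight
\[\sum_{y\in[hn]}\frac{d(y)^2-d(y)}{\bar\pi(y)}\ge\frac{|\cP|^2}{2}-hn|\cP|\ge\frac{|\cP|^2}{4}\ge\frac{\gamma^2}{4}u^2s^{2h-2}.\]

Consider such a collision $(P,P')$, and let $a\in P$ and $b\in P'$ be its elements in $U$. If $a=b$, then $P\sm\{a\}$ and $P'\sm\{a\}$ are distinct $(h-1)$-subsets of the $B_h$-set $S$ with the same sum, which is impossible. Thus $a\ne b$. It follows that the improper collisions in $\cP\times\cP$ have total weight at most $w_2[S]$. By \eqref{eq:slack}, \eqref{eq:seed} and $N<2Ku$,
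\[w_2[S]=O\big(K^{2h+2-D}u^2s^{2h-2}\big),\]
which is at most $\gamma^2u^2s^{2h-2}/8$ for large $D$.

For distinct $a,b\in U$, let $W(a,b)$ be the total weight of the proper collisions $(P,P')\in\cP\times\cP$ with $a\in P$ and $b\in P'$. We have shown that
\begin{equation}\label{eq:first}
W:=\sum_{a,b}W(a,b)\ge\frac{\gamma^2}{8}u^2s^{2h-2}.
\end{equation}
Now expand $W(a,b)^2$ as a sum over pairs of collisions $c,c'$. For each $c$ there are at most $4^h$ choices of $c'$ with $V(c')=V(c)$, and each has weight at most $hn$. All other terms are counted by $w_3[S]$. Therefore
\begin{equation}\label{eq:second}
\sum_{a,b}W(a,b)^2\le4^hhnW+w_3[S].
\end{equation}

Let $E$ be the number of ordered pairs with $W(a,b)>0$. All of these pairs are adjacent in $G_S$. By Cauchy--Schwarz, \eqref{eq:seed}, \eqref{eq:first} and \eqref{eq:second},
\[\frac{u^2}{E}\le \frac{u^2}{W^2}\sum_{a,b}W(a,b)^2=O\Big(\frac{n}{s^{2h-2}}+K^{4h+2}\Lambda\Big)=O\Big(\frac{s}{C_2\log K}+K^{4h+2-D}s\Big),\]
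where the last step uses \eqref{eq:hyp} and \eqref{eq:slack}. For large $D$ and $C_2$ this is at most $s/\log(2K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
By Claim~\ref{cl:dense}, Lemma~\ref{lem:KW} applies to $G_S$ with $\beta=\log(2K)/s$ and $M=N/(2K)$. It gives a function $\phi_S$ and a set $T\sub X\cap V_S$ with $|T|\le s$ and $(X\cap V_S)\sm T\sub\phi_S(T)$. Let $\Gamma(S,T)$ consist of $\phi_S(T)$ together with the $S$-bad elements. This set depends on $X$ only through $S$ and $T$, and it has size at most $N/K$. By Claim~\ref{cl:stop} it contains $X\sm(S\cup T)$. For pairs $(S,T)$ that arise from no $X$ we put $\Gamma(S,T)=\emptyset$.
\end{proof}

\section{Completing the Proofs}\label{sec:finish}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sub:count}

We may assume $t\le n$. Put $\lambda=t^h/n$. Since $Z_h(n,t)\le\lambda^{-t}z_\lambda([n])$, it suffices to prove
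\begin{equation}\label{eq:goal}
\log z_\lambda([n])=O(t+t_1\log n).
\end{equation}
We construct sets $[n]=A_0\supseteq A_1\supseteq\cdots$ and write $x_i=|A_i|t^{h-1}/n$. Then
\begin{equation}\label{eq:x}
x_0=t^{h-1},\qquad\lambda|A_i|=x_it,\qquad (n/|A_i|)^{\frac1{h-1}}=t\,x_i^{-\frac1{h-1}}.
\end{equation}
Let $\alpha=1/((2h-2)C_2)$. If $x_i<2^{1/\alpha}$ we stop, and then $\log z_\lambda(A_i)=O(t)$ by \eqref{eq:trivial}. Otherwise we set
\[K=x_i^\alpha,\qquad s_i=\Big\lceil t\,x_i^{-\frac1{2h-2}}+C_2t_1\Big\rceil.\]
Here $2\le K\le n$, so \eqref{eq:hyp} holds for $A_i$ and $s_i$. Also $\lambda|A_i|/s_i\le x_i^2$. Proposition~\ref{prop:reduce} and Lemma~\ref{lem:step} therefore give $A_{i+1}\sub A_i$ with $x_{i+1}\le x_i^{1-\alpha}\le x_i/2$ and
\[\log z_\lambda(A_i)\le\log z_\lambda(A_{i+1})+O\Big(t\,x_i^{-\frac1{2h-2}}\log x_i+t_1\log x_i\Big).\]
We sum this over all steps. Since $x_i\ge2$ at each step and $x_{i+1}\le x_i/2$, the first error terms sum to $O(t)$. Since $\log x_i\le(1-\alpha)^i\log x_0$, the second error terms sum to $O(t_1\log n)$. This proves \eqref{eq:goal}. The last assertion of the theorem follows using \eqref{eq:lower}.\qed

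\subsection{The Upper Bounds in Theorem~\ref{thm:random}}\label{sub:upper}

We use the union bound $\Pr[F_h([n]_p)\ge t]\le Z_h(n,t)p^t$. By Theorem~\ref{thm:count}, this is at most
\begin{equation}\label{eq:union}
n^{Ct_1}(Cm/t^h)^t.
\end{equation}
Let $C'$ be a large constant. If $m\ge(t_1\log n)^h$, take $t=\lceil C'm^{1/h}\rceil$. Then \eqref{eq:union} is at most $(e^CC/(C')^h)^t$, which tends to $0$.

For the middle range, write $m=\omega t_0$ and let $\delta=1/((4h-2)C_2)$. If $\omega\ge n^\delta$, then $\log\omega=\Theta(\log n)$, and we take $t=\lceil C't_1\rceil$. Now $Cm/t^h\le n^{-\ep}$, so \eqref{eq:union} tends to $0$ provided $C'>C/\ep$.

If $2\le\omega\le n^\delta$, we apply Proposition~\ref{prop:reduce} once, with
\[A=[n],\qquad K=\omega^2,\qquad s=\big\lceil(2C_2n\log\omega)^{\frac1{2h-1}}\big\rceil.\]
Condition \eqref{eq:hyp} holds because $s\ge t_0\ge K^{C_2}$. Take $\lambda=\omega p$, so that $\lambda n=\omega^2t_0$. Lemma~\ref{lem:step} and \eqref{eq:trivial} give
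\[\log z_\lambda([n])\le t_0+2s\log(e+e\omega^2)=O(s\log\omega).\]
Hence $Z_h(n,t)p^t\le\omega^{-t}z_\lambda([n])\to0$ for $t=\lceil C's\rceil$.

In the last range, it is enough that $|[n]_p|\le2m$ w.h.p.\qed

\subsection{The Lower Bounds in Theorem~\ref{thm:random}}\label{sub:lower}

These follow the arguments for Sidon sets in~\cite{KLRS}. We need a theorem of Duke, Lefmann and R\"odl.

\begin{thm}[\cite{DLR}]\label{thm:DLR}
For every $k\ge3$ there are $c,\Delta_0>0$ such that the following holds for all $\Delta\ge\Delta_0$. If a $k$-uniform hypergraph on $v$ vertices has maximum degree at most $\Delta$ and no two of its edges share two vertices, then it has an independent set of size at least $cv(\log\Delta/\Delta)^{1/(k-1)}$.
\end{thm}

Deleting one element from a set lowers $F_h$ by at most $1$, and does so only if that element lies in every largest $B_h$-subset. The Efron--Stein inequality \cite[Chapter 3]{BLM} therefore gives $\operatorname{Var}F_h([n]_p)\le\E F_h([n]_p)$. By Chebyshev's inequality, it suffices to prove each lower bound in expectation.

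For the first range, apply Lemma~\ref{lem:blocks} with $r=\lfloor m^{1/h}/(4h)\rfloor$. Each block has size at least $1/p$, so it meets $[n]_p$ with probability at least $1-1/e$. Thus $\E F_h([n]_p)=\Omega(m^{1/h})$.

For the other ranges, call a $j$-set $\{x_1,\ldots,x_j\}\sub[n]$ a \emph{relation} if $1\le j\le2h$ and $\sum c_ix_i=0$ for some integers $c_i$ with $1\le|c_i|\le h$. A set containing no relation is a $B_h$-set. There are $O(n^{j-1})$ relations of size $j$, so $[n]_p$ contains $O(m^j/n)$ of them in expectation.

Suppose $m\le2t_0$. For a small constant $\eta>0$, the expected number of relations in $[n]_{\eta p}$ is $O((\eta m)^{2h}/n)$, which is at most $\eta m/2$. Deleting one element from each relation gives $\E F_h([n]_p)\ge\eta m/2$.

Finally, suppose $m=\omega t_0$ with $\omega\ge2$. By monotonicity in $p$ we may assume $\omega\le n^{1/(16h^2)}$, as this changes $\log\omega$ by at most a constant factor. In expectation, $[n]_p$ contains $O(m\omega^{2h-1})$ relations of size $2h$ and $O(\omega^{2h-1})=o(m)$ smaller ones.

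Given two distinct relations of size $2h$, each has an element outside the other. Hence there are $O(n^{v-2})$ such pairs whose union has size $v$. The expected number of such pairs in $[n]_p$ that share at least two elements is therefore $O(m^{4h-2}/n^2)=O(\omega^{4h-2})=o(m)$.

Delete one element from each smaller relation and from each such pair. Then delete the elements lying in more than $\Delta=C'\omega^{2h-1}$ relations, where $C'$ is a large constant. By Markov's inequality and the concentration of $|[n]_p|$, with probability at least $1/2$ at least $m/2$ elements remain. Theorem~\ref{thm:DLR} with $k=2h$ then gives a $B_h$-set of size
\[\Omega\Big(m(\log\Delta/\Delta)^{\frac1{2h-1}}\Big)=\Omega\Big((n\log\omega)^{\frac1{2h-1}}\Big).\]
This completes the proof of Theorem~\ref{thm:random}.\qed

\subsection{Proof of Proposition~\ref{prop:mixed}}

Let $u=\lfloor c\sqrt{n/t^{2h-3}}\rfloor$, so that $u\le ct_0\le t$. By \eqref{eq:lower} we may assume $u\ge1$. Apply Lemma~\ref{lem:blocks} with $\lfloor n/(h+1)\rfloor$ in place of $n$ and with $r=2t$, and multiply every element by $h+1$. Let $S$ consist of one uniformly random element from each block. Independently, let $U$ be a uniformly random $2u$-subset of $\{x\in[n]:x\equiv1\pmod{h+1}\}$.

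Suppose that two distinct multisets of size $h$ in $S\cup U$ have the same sum, and cancel their common elements. Reducing modulo $h+1$ shows that the two sides contain equally many elements of $U$. This number is positive because $S$ is a $B_h$-set. So we obtain a relation with at least two elements in $U$.

The expected number of relations with $i\ge2$ elements in $U$ and $j$ elements in $S$ is $O(u^it^j/n)$. Those with $j\ge1$ contribute $O(u^2t^{2h-2}/n)$, and those with $j=0$ contribute $O(u^{2h}/n)$. For small $c$ these are at most $t/4$ and $u/4$, respectively. With probability at least $1/2$, we can therefore destroy all of them by deleting at most $t$ elements of $S$ and at most $u$ elements of $U$. In this case $S\cup U$ contains a $B_h$-set with $t-u$ elements in $S$ and $u$ elements in $U$.

On the other hand, for some $C=C(h)$, any fixed $t$-set occurs in this way with probability at most
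\[(Ct^h/n)^{t-u}(Cu/n)^u\le(Ct^h/n)^t\,t^{-u}.\]
Hence $Z_h(n,t)\ge\frac12(n/(Ct^h))^t\,t^u$, which gives the result for small $c$.\qed

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:count} and Proposition~\ref{prop:mixed} show that the bound $Z_h(n,t)\le(Cn/t^h)^t$ begins to hold somewhere between $t_0(\log n)^{2/(2h-1)}$ and $t_0(\log n)^{2h/(2h-1)}$, up to constant factors.

\begin{quest}
Does $Z_h(n,t)\le(Cn/t^h)^t$ hold for all $t\ge(n\log^2n)^{1/(2h-1)}$?
\end{quest}

The corresponding gap in the random problem is the window omitted from Theorem~\ref{thm:random}. It is natural to guess that our two lower bounds are sharp there.

\begin{quest}
Is $F_h([n]_p)=O\big(t_1+(np)^{1/h}\big)$ w.h.p.\ for every $p$?
\end{quest}

We do not know the answer to either question even for $h=2$. In our proof both losses come from the first few seeds, each of which has about $t_1$ elements and can be chosen in $n^{\Theta(t_1)}$ ways.

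For $g\ge2$ our argument shrinks $A$ by only a constant factor at each step. An analog of Proposition~\ref{prop:reduce} would be a natural route to the order of magnitude of the largest $B_h[g]$-set in $[n]_p$ below the range of Theorem~\ref{thm:g}.

\appendix

\section{Proof of Theorem~\ref{thm:g}}\label{app:g}

In this appendix $\cX$ is the family of $B_h[g]$-sets and $k=h(g+1)$. We use the container lemma of Balogh, Morris and Samotij; see also~\cite{ST}. Here $\Delta_j(\cH)$ is the largest number of edges of $\cH$ containing a given $j$-set.

\begin{thm}[{\cite[Proposition 3.1]{BMS}}]\label{thm:BMS}
For all $k$ and $L>0$ there is $\delta>0$ such that the following holds. Let $\cH$ be a non-empty $k$-uniform hypergraph on $N$ vertices, let $0<\tau<1$, and suppose that $\Delta_j(\cH)\le L\tau^{j-1}|\cH|/N$ for all $j\in[k]$. Then there is a function $\phi$ such that every independent set $I$ has a subset $T$ with $|T|\le(k-1)\tau N$, $I\sm T\sub\phi(T)$ and $|\phi(T)|\le(1-\delta)N$.
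\end{thm}

\begin{prop}\label{prop:g}
There are constants $C_3\ge1$ and $\delta>0$ such that if $A\sub[n]$ has size $N\ge1$ and $s$ is an integer with $s\ge C_3(n/N)^{1/(h-1)}$ and $s\ge n^{g/(k-1)}$, then $A$ is $(ks,(1-\delta)N)$-reducible.
\end{prop}
\begin{proof}
If $s\ge N$ we can take $S=X$, so assume $s<N$. In particular $N\ge R$ for large $C_3$. Apply Theorem~\ref{thm:balanced} with $Q=C_1/\gamma$. Parts (a) and (b) give $|\cB|\ge\gamma N^h$, and we have $\Lambda\le Q^2s/C_3\le s$.

Give each tuple $(P_0,\ldots,P_g)$ of balanced sets with a common sum $y$ the weight $N^{-k}\pi(y)^{-g}$. By Jensen's inequality, the total weight is
\[\sum_{y:\,\pi(y)>0}\pi(y)\left(\frac{\deg(y,\emptyset)}{N^h\pi(y)}\right)^{g+1}\ge\gamma^{g+1}.\]
To count the tuples in which two sets meet, choose one of those sets, then a common element, and then the remaining sets. By Theorem~\ref{thm:balanced}(c), these tuples have total weight $O(\Lambda/N)=O(1/C_3)$. Thus the tuples of pairwise disjoint sets, which we call \emph{thetas}, have total weight at least $\gamma^{g+1}/2$.

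\begin{claim}\label{cl:theta}
For every $\sigma\sub A$ of size $1\le j\le k$, the thetas whose union contains $\sigma$ have total weight $O(N^{-j}s^{j-1})$.
\end{claim}
\begin{proof}
Fix the sets $I_i=\sigma\cap P_i$, and assume by symmetry that $I_0$ is a largest one. There are at most $N^{h-|I_0|}$ choices for $P_0$, and this choice determines the pole $y$. For $i\ge1$, consider the number of choices for $P_i$ divided by $\pi(y)$. If $|I_i|<h$, this is at most $N^{h-|I_i|}s^{|I_i|}$ by Theorem~\ref{thm:balanced}(c). If $|I_i|=h$, it is at most $Qn$ because $P_0$ is heavy.

Let $v$ be the number of $i\ge1$ with $|I_i|=h$. If $v=0$, the total weight is at most $N^{-j}s^{j-|I_0|}\le N^{-j}s^{j-1}$. If $v\ge1$, then $|I_0|=h$ and the total weight is at most $N^{-j}(Qn)^vs^{j-h(v+1)}$. Since $v\le g$, we have $n^v\le s^{v(k-1)/g}\le s^{h(v+1)-1}$, and the claim follows.
\end{proof}

We now select an unweighted family, using saturated sets as in \cite{McS,MS}. Put $D_j=(N/s)^{k-j}\ge1$. Let $\cH$ be a maximal family of unions of thetas such that $\Delta_j(\cH)\le\lceil D_j\rceil$ for all $j\in[k]$. Call a $j$-set \emph{saturated} if it lies in exactly $\lceil D_j\rceil$ members of $\cH$. There are at most $2^k|\cH|/D_j$ saturated $j$-sets. By maximality and $D_k=1$, the union of every theta contains a saturated set. Claim~\ref{cl:theta} therefore gives
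\[\gamma^{g+1}/2\le\sum_{j=1}^kO\big(|\cH|D_j^{-1}N^{-j}s^{j-1}\big)=O\big(|\cH|s^{k-1}/N^k\big).\]
Hence $\Delta_j(\cH)\le2D_j=O\big((s/N)^{j-1}|\cH|/N\big)$ for all $j\in[k]$. Every $B_h[g]$-set in $A$ is independent in $\cH$, so Theorem~\ref{thm:BMS} with $\tau=s/N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
We may assume $t\le n$. As in Section~\ref{sub:count}, put $\lambda=t^h/n$ and $A_0=[n]$, and use the notation of \eqref{eq:x}. While $x_i\ge2$, apply Proposition~\ref{prop:g} and Lemma~\ref{lem:step} with
\[s_i=\Big\lceil C_3t\,x_i^{-\frac1{h-1}}+n^{\frac g{k-1}}\Big\rceil.\]
This gives $A_{i+1}\sub A_i$ with $x_{i+1}\le(1-\delta)x_i$ and $\log z_\lambda(A_i)\le\log z_\lambda(A_{i+1})+O(s_i\log x_i)$. There are $O(\log n)$ steps, and the final set has $\log z_\lambda\le2t$ by \eqref{eq:trivial}. Summing, we obtain $\log z_\lambda([n])=O(t+t_*)$, which proves the counting bound.

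The upper bound for $[n]_p$ now follows from the union bound, as in the first case of Section~\ref{sub:upper}. The lower bound holds because every $B_h$-set is a $B_h[g]$-set, and the block construction in Section~\ref{sub:lower} applies whenever $np\to\infty$.
\end{proof}

\end{document}
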